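\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\IP}{\mathbb P}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\FF}{\mathsf F}
\newcommand{\HH}{\mathsf H}
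\newcommand{\KK}{\mathsf K}
\newcommand{\LL}{\mathsf L}
\newcommand{\MM}{\mathsf M}
\newcommand{\PP}{\mathsf P}
\newcommand{\RR}{\mathsf R}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title{Relations among twists along $\IP$-functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the group generated by the twists along two $\IP$-functors which are defined on smooth projective varieties and whose $\IP$-cotwists are shifts $[-k]$ with $k\ge2$. The twists either commute or satisfy no relation, and a single object decides which case occurs. This extends the theorem of Hochenegger and Krug from $\IP$-objects to $\IP$-functors, and no spherification functor is needed. We apply the result to Hilbert schemes of K3 surfaces and to Mukai flops, and we show that it fails for general $\IP$-cotwists.
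\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The group generated by the twists \cite{ST} along two spherical objects is understood by work of A.~Keating \cite{Keating} and Y.~Volkov \cite{Volkov}. For the $\IP$-twists of D.~Huybrechts and R.~Thomas \cite{HT}, the corresponding problem was studied by A.~Hochenegger and A.~Krug. They consider two non-orthogonal $\IP^n[k]$-objects with $k\neq0,1$ which are not isomorphic up to shift. By \cite[Thm.~B]{HK}, the two twists generate a free group, provided that the objects admit a common \emph{spherification functor}.

Many symmetries of hyperk\"ahler varieties come from $\IP$-\emph{functors} \cite{Add,Cautis,ALP} instead of objects. Examples are N.~Addington's autoequivalence of the Hilbert scheme of a K3 surface, and the monodromy of Mukai flops in families \cite{ADM}. The final question of \cite[\S6]{HK} is whether and how the results of that paper extend to $\IP$-functors. We answer it for $\IP^n$-functors whose $\IP$-cotwist is a shift $[-k]$ with $k\ge2$. Functors with $\IP$-cotwist $[-k]$ will be called \emph{$\IP^n[k]$-functors}; both examples above have $k=2$.

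For functors, orthogonality is no longer the right criterion. If $P$ and $Q$ are $\IP$-objects on two varieties, then the functors $P\boxtimes-$ and $-\boxtimes Q$ have commuting twists on the product, although their images are not orthogonal. To state the right criterion, we denote by $\RR_i$ the right adjoint of a $\IP$-functor $\FF_i$, by $\PP_i$ its twist, and by $\cC_i$ the thick subcategory generated by its image.

\begin{theoremalpha}[Theorem \ref{thm:main}]\label{A}
For $i=1,2$, let $Y_i$ be a smooth projective variety and let $\FF_i\colon\cD(Y_i)\to\cT$ be a $\IP^{n_i}[k_i]$-functor with $n_i\ge1$ and $k_i\ge2$, where $\cT$ is any algebraic triangulated category. Then
\[
\langle\PP_1,\PP_2\rangle\cong
\begin{cases}
\IZ&\text{if }\cC_1=\cC_2,\text{ in which case }\PP_1\cong\PP_2,\\
\IZ^2&\text{if }\cC_1\neq\cC_2\text{ and }\FF_1\RR_1(\cC_2)\subset\cC_2,\\
\IZ*\IZ&\text{if }\FF_1\RR_1(\cC_2)\not\subset\cC_2.
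\end{cases}
\]
\end{theoremalpha}

The inclusion $\FF_1\RR_1(\cC_2)\subset\cC_2$ can be tested on one generator of $\cC_2$. For $n_i=1$, the functor $\FF_i$ is spherical and $\PP_i$ is the square of its spherical twist. The last case of the theorem holds with hardly any assumption on the source categories.

\begin{theoremalpha}[Theorem \ref{thm:free}]\label{B}
Let $A_1,A_2$ be dg algebras with bounded cohomology, and let $\FF_i\colon\cD^c(A_i)\to\cT$ be $\IP^{n_i}[k_i]$-functors, where $k_1,k_2\notin\{0,1\}$ have the same sign. If $\FF_1\RR_1(\cC_2)\not\subset\cC_2$, then no non-trivial reduced word in $\PP_1,\PP_2$ is isomorphic to the identity or to any other shift.
\end{theoremalpha}

The case where both sources are points gives \cite[Thm.~B]{HK} in its whole range, without the spherification functor; see Corollary \ref{cor:objects}. In Section \ref{sec:examples} we derive a numerical criterion for freeness and give geometric applications. For instance, on the Hilbert scheme $X$ of $m\ge2$ points on a K3 surface, Addington's twist and the twist along $\cO_X$ generate a free group. The assumption that the $\IP$-cotwists are shifts cannot be dropped: in Example \ref{ex:counter}, two split $\IP$-functors generate a group which is neither abelian nor free.

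\subsection*{Methods and related work}
The ping-pong arguments of \cite{Keating,Volkov} count dimensions of Hom-spaces. They are transported to $\IP$-twists by spherification in \cite{HK}, and by the Hopf correspondence in the symplectic work of B.C.~Torricelli \cite{Torricelli}. For functors, the vector space $\Hom^*(P_2,P_1)$ is replaced by the functor $\RR_2\FF_1$, and dimensions are no longer multiplicative. We use lowest degrees instead, and construct an asymptotic version of the lowest degree which $\RR_2\FF_1$ and $\RR_1\FF_2$ change by a constant.

Several ingredients have precedents. Extremal degrees are used to prove faithfulness of braid group actions in \cite{BT}, and their growth rates are the shifting numbers of \cite{FF}. Lemma \ref{lem:sequence} is modelled on the slowly varying weight of S.J.~Patterson \cite{Patterson}. We measure morphisms as well as objects, as do the rank functions of \cite{CL}. Our test object is an infinite power of a twist applied to an object, a device familiar from \cite{Rozansky}. Finally, Theorem \ref{A} resembles the theorem of C.~Leininger and D.~Margalit \cite{LM} that two pure braids either commute or generate a free group.

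\subsection*{Conventions}
We work over an arbitrary field $\kk$, in the setting of \cite{ALdg,HK}. An \emph{algebraic triangulated category} is the category $\cT=\cD^c(\cB)$ of compact objects in the derived category $\widehat\cT=\cD(\cB)$ of a small dg category. Functors are given by bimodules. Natural transformations, their cones, and adjunctions are taken in derived categories of bimodules, so all of them extend to the big categories $\widehat\cT$. Autoequivalences are considered up to isomorphism. For a smooth projective variety $Y$, we write $\cD(Y)$ for the bounded derived category of coherent sheaves.

A \emph{generator} of $\cA$ is an object $G$ which is contained in no proper thick subcategory. We call $\cA$ \emph{bounded} if it has a generator $G$ with $\Hom^q(G,G)=0$ for $|q|\gg0$.

We refer to the following fact as \emph{d\'evissage}. If $E$ lies in the thick subcategory generated by $E'$, there is a constant $C$ with this property: for every graded cohomological functor, each degree occurring in its value on $E$ is within distance $C$ of a degree occurring in its value on $E'$.

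\section{Enter $\IP$-functors}

We only need four properties of a $\IP$-functor and its twist, and we take them as our definition.

\begin{definition}\label{def:P}
Let $n\ge1$ and $k$ be integers, and put $d=nk$ and $e=(n+1)k-2$. A \emph{$\IP^n[k]$-functor} is a non-zero functor $\FF\colon\cA\to\cT$, together with an autoequivalence $\PP$ of $\cT$ called its \emph{twist}, such that the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item $\FF$ has a left adjoint $\LL$ and a right adjoint $\RR$, and $\LL\cong\RR[d]$.
\item The cone of the unit $\eta\colon\id\to\RR\FF$ is an iterated extension of the functors $[-k],[-2k],\dots,[-nk]$.
\item The counit $\eps\colon\FF\RR\to\id$ factors as $\eps=\bar\eps\circ\iota$, with triangles
\[
\FF\RR[-k]\to\FF\RR\xrightarrow{\iota}\KK
\qquad\text{and}\qquad
\KK\xrightarrow{\bar\eps}\id\xrightarrow{u}\PP .
\]
\item $\PP\FF\cong\FF[-e]$.
\end{enumerate}
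We write $\cC\subset\cT$ for the thick subcategory generated by the image of $\FF$.
\end{definition}

\begin{remark}\label{rem:literature}
For a $\IP^n$-functor in the sense of \cite{ALP}, split or not, $\Cone(\eta)$ is an iterated extension of $\HH,\dots,\HH^n$ for an autoequivalence $\HH$, the \emph{$\IP$-cotwist}. The twist $\PP$ is the unique convolution of a complex $\FF\HH\RR\to\FF\RR\xrightarrow{\eps}\id$, and it is an autoequivalence by the main theorem of \cite{ALP}. After precomposing this complex with $\FF$, the second map becomes a split epimorphism with kernel $\FF\Cone(\eta)$. By the monad condition of \cite{ALP}, the part of $\FF\HH\RR\FF$ built from $\FF\HH,\dots,\FF\HH^n$ maps isomorphically onto this kernel. This gives the well-known formula
\begin{equation}\label{eq:PF}
\PP\FF\cong\FF\HH^{n+1}[2].
\end{equation}
Hence Definition \ref{def:P} is satisfied if $\HH=[-k]$ and the adjoints condition $\RR\cong\HH^n\LL$ of \cite{Add,Cautis} holds.
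\end{remark}

\begin{example}
A \emph{$\IP^n[k]$-object} is an object $P$ with $\End^*(P)\cong\kk[t]/t^{n+1}$, where $\deg t=k$, and $\Hom^*(P,-)\cong\Hom^*(-,P[nk])^\vee$. These spaces are understood to be finite-dimensional, as is needed to define the twist. Then $P\otimes-\colon\cD^c(\kk)\to\cT$ is a $\IP^n[k]$-functor whose twist is the usual $\IP$-twist; see \cite[\S2 and \S5]{HK}.
\end{example}

\emph{From now on we assume that $k\neq0,1$, and that the sources of all $\IP^n[k]$-functors are bounded.} Let $s\in\{1,-1\}$ be the sign of $k$. Put $\theta=0$ if $s=1$, and $\theta=1$ if $s=-1$. Then
\begin{equation}\label{eq:numbers}
sk\ge1,\qquad s(k-1)\ge1,\qquad se=|e|\ge|d|+3\theta,\qquad |e|\ge2+2\theta .
\end{equation}
For Theorem \ref{A}, only the case $s=1$, $\theta=0$ is needed.

For a map $f$ of graded vector spaces, and for a graded vector space $V$, we put
\[
v(f)=\inf\{sq\mid f^q\neq0\}\in\IZ\cup\{\pm\infty\},\qquad v(V)=v(\id_V).
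\]
If $s=1$, this is the lowest degree. We have $v(V[1])=v(V)-s$.

\begin{lemma}\label{lem:basic}
Let $\FF\colon\cA\to\cT$ be a $\IP^n[k]$-functor. Then $\RR u=0$, and $\RR\PP^l\cong\RR[-le]$ for all $l\in\IZ$. For $E\in\cT$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $E\in\cC$;
\item $\Hom(E,\PP^lE)=0$ for $|l|\gg0$;
\item the composition $E\xrightarrow{u}\PP E\xrightarrow{u}\cdots\xrightarrow{u}\PP^lE$ vanishes for some $l>0$.
\end{enumerate}
In particular, $\PP$ has infinite order.
\end{lemma}

\begin{proof}
We have $u\circ\eps=0$, and $\RR\eps$ is a split epimorphism. Thus $\RR u=0$. The formula for $\RR\PP^l$ follows from (P4) by taking right adjoints.

Let $G$ generate $\cA$. The space $\Hom^*(\FF G,\PP^l\FF G)\cong\Hom^*(G,\RR\FF G)[-le]$ lives in degrees at bounded distance from $le$. By d\'evissage in both arguments, the same holds with any $E\in\cC$ in place of $\FF G$. Hence (i) implies (ii), and (ii) clearly implies (iii). The cone of the map in (iii) lies in $\cC$ by (P3). If the map vanishes, $E[1]$ is a summand of this cone, which gives (i). The last statement follows from (ii), since $\cC\neq0$.
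\end{proof}

\section{From lowest degrees to free groups}

In this section, $\FF_i\colon\cA_i\to\cT$ are $\IP^{n_i}[k_i]$-functors for $i=1,2$, where $k_1$ and $k_2$ have the same sign $s$. All data attached to $\FF_i$ carry the index $i$, and always $\{i,j\}=\{1,2\}$. We assume throughout the section that
\begin{equation}\label{eq:assumption}
\FF_1\RR_1(\cC_2)\not\subset\cC_2 .
\end{equation}

Choose generators $G_i$ of $\cA_i$. Put $\cA=\cA_1\times\cA_2$ and $G=G_1\oplus G_2$, and let $\MM$ be the endofunctor of $\cA$ with components
\[
\MM_i=\RR_j\FF_i\colon\cA_i\to\cA_j .
\]
By (P1), the left adjoint of $\MM_i$ is $\MM_j[d_i]$. The two triangle identities of this adjunction show that $\MM_i$ is a summand of $\MM_i\MM_j\MM_i[d_i]$ and that $\MM_j$ is a summand of $\MM_j\MM_i\MM_j[d_i]$. Hence
\begin{equation}\label{eq:summand}
\MM\text{ is a direct summand of }\MM^3[d_i]\quad\text{for both }i=1,2 .
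\end{equation}

We define $v$ on objects and morphisms of $\widehat\cA$ by first applying $\Hom^*(G,-)$. Then $v(Z)=\infty$ only if $Z=0$. The left adjoint of $\MM$ sends $G$ to an object of $\cA$. So, by d\'evissage, there is a constant $C$ with
\begin{equation}\label{eq:lipschitz}
v(\MM Z)\ge v(Z)-C\qquad\text{for all }Z\in\widehat\cA .
\end{equation}

\subsection{A test object}

The categories $\cC_1$ and $\cC_2$ may have a large intersection. We let the twists act on an object of the big category which is orthogonal to all of $\cC_2$.

\begin{lemma}\label{lem:test}
There is an object $W\in\widehat\cT$ with $\RR_2W=0$, $\MM\RR_1W\neq0$ and $v(\RR_1W)>-\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:assumption}, the object $Q=\FF_1\RR_1\FF_2G_2$ does not lie in $\cC_2$. Let $W$ be the homotopy colimit of the sequence $Q\to\PP_2Q\to\PP_2^2Q\to\cdots$ given by $u_2$. For $E\in\cT$ we have
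\[
\Hom^*(E,W)=\varinjlim\Hom^*(E,\PP_2^lQ).
\]
For $E=\FF_2G_2$, all transition maps vanish, since $\RR_2u_2=0$. Hence $\RR_2W=0$. For $E=Q$, the class of $\id_Q$ is non-zero by Lemma \ref{lem:basic}. As $\Hom^*(Q,W)\cong\Hom^*(G_2,\MM\RR_1W)[d_1]$, we get $\MM\RR_1W\neq0$.

Finally, (P3), Lemma \ref{lem:basic} and \eqref{eq:numbers} give $v(\RR_1\KK_2\PP_2^lQ)\ge v(\MM\RR_2Q)+l|e_2|$. By induction on $l\ge0$,
\[
v(\RR_1\PP_2^lQ)\ge\min\{v(\RR_1Q),\,v(\MM\RR_2Q)-1\}>-\infty .
\]
Taking $E=\FF_1G_1$ shows that $v(\RR_1W)$ satisfies the same bound.
\end{proof}

\subsection{An asymptotic valuation}

Put $a_r=v(\MM^r\RR_1W)$. By \eqref{eq:lipschitz} and \eqref{eq:summand}, we have $a_{r+1}\ge a_r-C$ for $r\ge0$, and $a_{r+2}\le a_r+|d_i|$ for $r\ge1$. Since $a_0>-\infty$ and $a_1<\infty$, all $a_r$ are finite. Moreover, $\lambda=\liminf a_r/r$ is a real number with $2\lambda\le|d_i|$. By \eqref{eq:numbers},
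\begin{equation}\label{eq:lambda}
|e_i|\ge2\lambda+3\theta\qquad\text{for }i=1,2 .
\end{equation}

\begin{lemma}\label{lem:sequence}
There are real numbers $b_r$, for $r\ge1$, such that $b_{r+1}-b_r\to\lambda$ and $\liminf(a_r-b_r)=0$.
\end{lemma}

\begin{proof}
Put $c_r=a_r-\lambda r$. As $\liminf c_r/r=0$, there is an infinite set $I$ of indices which contains all $r$ with $c_r<0$ and along which $c_r/r\to0$. The numbers
\[
\sigma_r=r^{-1/2}+\sup\{|c_q|/q\mid q\in I,\ q\ge r\}
\]
decrease to $0$. Put $S_r=\sigma_1+\dots+\sigma_r$. Since $S_r\ge r\sigma_r$, we have $c_r+S_r\ge\sqrt r$ for all $r$, and $c_r-S_r\le-\sqrt r$ for $r\in I$. By the first inequality, the minimum
\[
b'_r=\min_{q\ge1}\bigl(c_q+|S_r-S_q|\bigr)
\]
exists. Clearly $b'_r\le c_r$ and $|b'_r-b'_q|\le|S_r-S_q|$. It follows that $b'_q=c_q$ whenever $q$ realises the minimum for some $r$. There are infinitely many such $q$, because otherwise $c_r-S_r\ge b'_r-S_r$ would be bounded below. So we can take $b_r=b'_r+\lambda r$.
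\end{proof}

\begin{definition}
For a morphism $f$ and an object $Z$ of $\widehat\cA$, we put
\[
\nu(f)=\liminf_{r\to\infty}\bigl(v(\MM^rf)-b_r\bigr)\in\mathbb R\cup\{\pm\infty\},\qquad\nu(Z)=\nu(\id_Z).
\]
For $E\in\widehat\cT$, we put $x_i(E)=\nu(\RR_iE)$.
\end{definition}

Thus $x_1(W)=0$ and $x_2(W)=\infty$. The following rules hold.
\begin{enumerate}[label=(V\arabic*)]
\item $\nu(f[1])=\nu(f)-s$ and $\nu(\MM f)=\nu(f)+\lambda$.
\item $\nu(g\circ f)\ge\max\{\nu(f),\nu(g)\}$. In particular, $\nu(f)\ge\max\{\nu(A),\nu(B)\}$ for $f\colon A\to B$.
\item For a triangle $A\xrightarrow{f}B\xrightarrow{g}D$, we have $\nu(B)=\min\{\nu(f),\nu(g)\}$.
\end{enumerate}
Indeed, the formula for $\nu(\MM f)$ follows from $b_{r+1}-b_r\to\lambda$. The other rules hold for $v$ and are preserved by $\liminf$.

\begin{definition}
A morphism $f\colon A\to B$ in $\widehat\cA$ is \emph{dominant} if $x=\nu(A)=\nu(B)$ is finite and, for some $x'>x$, the map $\Hom^q(G,\MM^rf)$ is bijective for all $r\gg0$ and all $q$ with $sq<b_r+x'$.
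\end{definition}

Note that $\nu(p)>x$ means that, for some $x'>x$, the morphism $p$ induces zero for all such $r$ and $q$. Together with the long exact sequences, this gives three further rules.
\begin{enumerate}[label=(D\arabic*)]
\item Compositions, shifts, left inverses and images under $\MM$ of dominant morphisms are dominant.
\item Let $D[-1]\xrightarrow{h}A\xrightarrow{f}B\xrightarrow{g}D$ be a triangle. Suppose that $x$ is finite and equal to $\nu(A)$ or to $\nu(B)$. If $\nu(g)>x$ and $\nu(h)>x$, then $f$ is dominant.
\item Let $f\colon A\to B$ be dominant with $\nu(A)=x$. Composing a morphism $p$ with $f$, on either side, does not affect whether $\nu(p)>x$.
\end{enumerate}

\begin{lemma}\label{lem:dominant}
If $x_i(E)$ is finite, then the morphisms $\RR_j\iota_i(E)$, $\RR_i\eps_i(E)$ and $\RR_j\eps_i(\FF_i\RR_iE)$ are dominant.
\end{lemma}

\begin{proof}
Put $Z=\RR_iE$. The first morphism is the middle one in the triangle
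\[
\MM Z[-k_i]\to\MM Z\to\RR_j\KK_iE\to\MM Z[1-k_i].
\]
By \eqref{eq:numbers}, the value of $\nu$ on both outer terms is larger than $\nu(\MM Z)$. So (D2) applies.

The unit $\eta\colon Z\to\RR_i\FF_iZ$ has the left inverse $\RR_i\eps_i(E)$, so its triangle splits. By (P2), we have $\nu(\Cone(\eta))\ge\nu(Z)+|k_i|$. Hence $\eta$ and $\MM\eta$ are dominant. The second and third morphisms are left inverses of these two.
\end{proof}

\subsection{The critical case}

If $\lambda=0$, the leading terms of two objects in a triangle might cancel during the ping-pong. We now find a property of $W$ which prevents this and which will be inherited along the orbit. \emph{In this subsection, assume $\lambda=0$.} Consider the morphism
\[
\gamma_i(E)\colon\ \MM^2\RR_iE\xrightarrow{\ \MM\RR_j\eps_i(E)\ }\MM\RR_jE\xrightarrow{\ \RR_i\eps_j(E)\ }\RR_iE ,
\]
which is natural in $E\in\widehat\cT$. We call $E$ \emph{$i$-reduced} if $x_i(E)$ is finite and $\nu(\gamma_i(E))>x_i(E)$. The object $W$ is $1$-reduced, because $\gamma_1(W)$ factors through $\MM\RR_2W=0$.

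\begin{lemma}\label{lem:reduced}
Let $E,E'\in\widehat\cT$.
\begin{enumerate}[label=(\roman*)]
\item If $\RR_if$ is dominant for some $f\colon E\to E'$, then $E$ is $i$-reduced if and only if $E'$ is.
\item If $E$ is $i$-reduced and $\RR_iE'$ is isomorphic to a shift of $\RR_iE$, then $E'$ is $i$-reduced.
\item If $E$ is $i$-reduced and $\RR_j\eps_i(E)$ is dominant, then $\nu(\RR_i\eps_j(E))>x_i(E)=x_j(E)$, and $E$ is $j$-reduced.
\item If $E$ is $i$-reduced, then $\KK_iE$ is $j$-reduced.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\RR_if\circ\gamma_i(E)=\gamma_i(E')\circ\MM^2\RR_if$ by (D1) and (D3). We apply it to $f=\eps_i(E)$, using Lemma \ref{lem:dominant}. It shows that an object $E$ with finite $x_i(E)$ is $i$-reduced if and only if $\FF_i\RR_iE$ is. Being $i$-reduced is invariant under shifts, so (ii) follows.

In (iii), dominance gives $x_j(E)=\nu(\MM\RR_iE)=x_i(E)$. The first map in the definition of $\gamma_i(E)$ is dominant, so (D3) yields the inequality. As $\gamma_j(E)$ factors through $\MM\RR_i\eps_j(E)$, the object $E$ is $j$-reduced by (V1) and (V2).

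For (iv), note that $\FF_i\RR_iE$ is $i$-reduced and satisfies the hypothesis of (iii), by Lemma \ref{lem:dominant}. So it is $j$-reduced. Now apply (i), with $j$ in place of $i$, to $\iota_i(E)$.
\end{proof}

\subsection{Ping-pong}

Let $\lambda$ be arbitrary again. We define classes $\cX_i^+$ and $\cX_i^-$ of objects $E\in\widehat\cT$. For both we require $x_j(E)$ to be finite. The further conditions are:
\begin{itemize}
\item For $\cX_i^+$: we have $x_i(E)>x_j(E)+\lambda+\theta$. If $\lambda=0$, then in addition $E$ is $j$-reduced.
\item For $\cX_i^-$: we have $x_i(E)=x_j(E)-\lambda$. If $\lambda=0$, then in addition $E$ is $i$-reduced and $\RR_j\eps_i(E)$ is dominant.
\end{itemize}
Note that $W\in\cX_2^+$.

\begin{proposition}\label{prop:pingpong}
Let $E\in\cX_j^+\cup\cX_j^-$. Then $\PP_i^mE\in\cX_i^+$ for $m>0$, and $\PP_i^mE\in\cX_i^-$ for $m<0$. In both cases, $x_1(\PP_i^mE)$ and $x_2(\PP_i^mE)$ are finite.
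\end{proposition}

\begin{proof}
Put $x=x_i(E)$, which is finite, and $e=e_i$. For $l\in\IZ$, put
\[
E_l=\PP_i^lE,\qquad y_l=x_j(E_l),\qquad\kappa_l=x+\lambda+l|e| .
\]
By Lemma \ref{lem:basic}, the number $x_i(E_l)=x+l|e|$ is finite. By hypothesis,
\[
y_0>\kappa_0+\theta\quad\text{if }E\in\cX_j^+,\qquad\qquad y_0=\kappa_0-2\lambda\quad\text{if }E\in\cX_j^- .
\]
If $\lambda=0$, then $E$ is $i$-reduced: by definition in the first case, and by Lemma \ref{lem:reduced}(iii) in the second. By Lemma \ref{lem:reduced}(ii), so is every $E_l$.

Put $B_l=\RR_j\KK_iE_l$. From (P3) we obtain triangles
\[
B_l\xrightarrow{\alpha_l}\RR_jE_l\xrightarrow{\beta_l}\RR_jE_{l+1}\xrightarrow{\delta_l}B_l[1],
\]
and $\RR_j\eps_i(E_l)=\alpha_l\circ\RR_j\iota_i(E_l)$. The morphism $\RR_j\iota_i(E_l)$ is dominant by Lemma \ref{lem:dominant}, so $\nu(B_l)=\kappa_l$. Now (V3) gives
\begin{align}
\kappa_l&=\min\{\nu(\alpha_l),\ \nu(\delta_l)+s\},\label{eq:one}\\
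y_l&=\min\{\nu(\alpha_l),\ \nu(\beta_l)\},\label{eq:two}\\
y_{l+1}&=\min\{\nu(\beta_l),\ \nu(\delta_l)\}.\label{eq:three}
\end{align}

\smallskip
\emph{Negative powers.} Suppose that $y_{l+1}\ge\kappa_l+3\theta$ for some $l$. By \eqref{eq:three}, we have $\nu(\delta_l)+s>\kappa_l$ and $\nu(\beta_l)\ge\kappa_l$. Hence $\nu(\alpha_l)=\kappa_l$ by \eqref{eq:one}, and $y_l=\kappa_l$ by \eqref{eq:two}. If moreover $y_{l+1}>\kappa_l$, then $\alpha_l$ is dominant by (D2).

We check the supposition for $l=-1$. The difference $y_0-\kappa_{-1}$ exceeds $|e|$ if $E\in\cX_j^+$, and it equals $|e|-2\lambda$ if $E\in\cX_j^-$. In both cases it is at least $3\theta$, by \eqref{eq:numbers} and \eqref{eq:lambda}, and it is positive if $\lambda=0$. Once $y_{l+1}=\kappa_{l+1}=\kappa_l+|e|$ is known, the supposition holds for $l$ with a strict inequality. By descending induction,
\[
y_m=\kappa_m=x_i(E_m)+\lambda\qquad\text{for all }m<0 .
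\]
If $\lambda=0$, then $\alpha_m$ is dominant, and hence so is $\RR_j\eps_i(E_m)$. Therefore $E_m\in\cX_i^-$.

\smallskip
\emph{Positive powers.} We have $y_1\ge\min\{y_0,\kappa_0-s\}>-\infty$. We claim that
\begin{equation}\label{eq:claim}
y_1<\kappa_0+2\theta .
\end{equation}
If $y_0<\kappa_0$, then $\nu(\beta_0)=y_0$ by \eqref{eq:one} and \eqref{eq:two}. So $y_1\le y_0$, and the claim holds.

If $y_0\ge\kappa_0$, we show that $\nu(\alpha_0)>\kappa_0$. For $y_0>\kappa_0$, this follows from \eqref{eq:two}. For $y_0=\kappa_0$, we must have $E\in\cX_j^-$ and $\lambda=0$. Then $\nu(\RR_j\eps_i(E))>\kappa_0$ by Lemma \ref{lem:reduced}(iii), with $i$ and $j$ exchanged, and (D3) gives $\nu(\alpha_0)>\kappa_0$. Now \eqref{eq:one} forces $\nu(\delta_0)=\kappa_0-s$. Hence $y_1\le\kappa_0-s$, which proves \eqref{eq:claim}.

For $l\ge1$, both $\nu(\alpha_l)$ and $\nu(\delta_l)$ are at least $\kappa_0+|e|-1$ by \eqref{eq:one}. This number exceeds $y_1$, by \eqref{eq:numbers} and \eqref{eq:claim}. By induction and (D2), the morphism $\beta_l$ is dominant and $y_{l+1}=y_1$ for all $l\ge1$. Using \eqref{eq:lambda} and \eqref{eq:claim}, we get for $m\ge1$
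\[
x_i(E_m)\ \ge\ \kappa_0-\lambda+|e|\ \ge\ \kappa_0+\lambda+3\theta\ >\ y_m+\lambda+\theta .
\]

It remains to show that $E_m$ is $j$-reduced if $\lambda=0$. As the $\beta_l$ with $l\ge1$ are dominant, it suffices to treat $E_1$, by Lemma \ref{lem:reduced}(i). Since $\lambda=0$, we have $y_0\ge\kappa_0$. So $\nu(\alpha_0)>\kappa_0$ and $\nu(\delta_0)=\kappa_0-s$, as shown above.
\begin{itemize}
\item If $s=1$ or $E\in\cX_j^+$, then $\nu(\beta_0)\ge y_0>\kappa_0-s$ and $\nu(\alpha_0[1])>\kappa_0-s$. Hence $\delta_0$ is dominant. It is induced by $E_1\to\KK_iE[1]$, whose target is $j$-reduced by Lemma \ref{lem:reduced}(iv).
\item If $s=-1$ and $E\in\cX_j^-$, then $\nu(\alpha_0)$ and $\nu(\delta_0)$ exceed $y_0=\kappa_0$. Hence $\beta_0$ is dominant. It is induced by $E\to E_1$, whose source is $j$-reduced by the definition of $\cX_j^-$.
\end{itemize}
In both cases, $E_1$ is $j$-reduced by Lemma \ref{lem:reduced}(i).
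\end{proof}

We can now prove Theorem \ref{B}.

\begin{theorem}\label{thm:free}
Let $\FF_i\colon\cA_i\to\cT$ be $\IP^{n_i}[k_i]$-functors with bounded sources, where $k_1,k_2\notin\{0,1\}$ have the same sign. If $\FF_1\RR_1(\cC_2)\not\subset\cC_2$, then no non-trivial reduced word in $\PP_1,\PP_2$ is isomorphic to a shift. In particular, $\langle\PP_1,\PP_2\rangle\cong\IZ*\IZ$.
\end{theorem}

\begin{proof}
Every non-trivial element of the free group is conjugate to a reduced word $w$ whose rightmost factor is a non-zero power of $\PP_1$. Starting from $W\in\cX_2^+$, we apply Proposition \ref{prop:pingpong} once for each factor of $w$. We find that $x_2(wW)$ is finite, so $\Hom^*(w^{-1}\FF_2G_2,W)\neq0$. But $\Hom^*(\cC_2,W)=0$. Hence $w^{-1}\FF_2G_2\notin\cC_2$, and $w$ is not a shift.
\end{proof}

\section{Returning from subcategories to twists}

If \eqref{eq:assumption} fails, then $\PP_1$ preserves $\cC_2$. To deduce that the twists commute, we show that a twist is determined by its subcategory $\cC$. This needs an assumption on the source. Recall that a dg algebra $A$ is \emph{smooth} if it is perfect as an $A$-bimodule.

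\begin{definition}
A $\IP^n[k]$-functor \emph{satisfies condition} (S) if its source is $\cA=\cD^c(A)$ for a smooth dg algebra $A$ with bounded cohomology, and the Hochschild cohomology $\Hom^q(\id_\cA,\id_\cA)$ vanishes whenever $qk<0$.
\end{definition}

For $\IP$-objects, (S) always holds. It also holds if $k\ge2$ and $\cA=\cD(Y)$ for a smooth projective variety $Y$, since the structure sheaf of the diagonal has no negative self-extensions.

\begin{lemma}\label{lem:rigid}
Let $\FF\colon\cA\to\cT$ be a $\IP^n[k]$-functor. Let $A'$ be a smooth dg algebra, and let $\ZZ\colon\cD^c(A')\to\cT$ be a non-zero functor with values in $\cC$. Then $\kappa=v(\Hom^*(\ZZ,\FF\RR\ZZ))$ is finite, and
\[
v\bigl(\Hom^*(\ZZ,\PP^l\ZZ)\bigr)=\kappa+l|e|\qquad\text{for all }l\in\IZ .
\]
The counit induces a bijection $\Hom^{s\kappa}(\ZZ,\FF\RR\ZZ)\to\Hom^{s\kappa}(\ZZ,\ZZ)$.
\end{lemma}

\begin{proof}
For an endofunctor $\Phi$ of $\cT$, put $V(\Phi)=\Hom^*(\ZZ,\Phi\ZZ)$. This is the cohomology of
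\[
\RHom_{A'\text{-}A'}\bigl(A',\RHom(\ZZ A',\Phi\ZZ A')\bigr).
\]
The bimodule $A'$ is perfect, and $\ZZ A'$ lies in the thick subcategory generated by $\FF G$, where $G$ generates $\cA$. By d\'evissage, there is a constant $C$, independent of $\Phi$, such that
\[
v(V(\Phi))\ge v\bigl(\Hom^*(\FF G,\Phi\FF G)\bigr)-C .
\]
Hence $\kappa>-\infty$. Moreover, by (P4), the numbers $\mu_l=v(V(\PP^l))-l|e|$ are bounded below.

By Lemma \ref{lem:basic}, we have $v(V(\FF\RR\PP^l))=\kappa+l|e|$. The first triangle of (P3) and \eqref{eq:numbers} show that $v(V(\KK\PP^l))$ has the same value. If this value is finite, they also show that $\iota$ induces a bijection in the corresponding degree. The second triangle gives exact sequences
\begin{equation}\label{eq:les}
V(\PP^{l+1})[-1]\to V(\KK\PP^l)\to V(\PP^l)\to V(\PP^{l+1}).
\end{equation}
Thus $\mu_l\ge\min\{\kappa,\mu_{l+1}+|e|\}$. Iterating, we get $\mu_l\ge\min\{\kappa,\mu_{l+t}+t|e|\}$ for all $t>0$. As the $\mu_l$ are bounded below, it follows that $\mu_l\ge\kappa$ for all $l$. In particular $\kappa\le\mu_0\le0$, since $\id_\ZZ\neq0$.

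Both outer terms of \eqref{eq:les} now have $v\ge\kappa+(l+1)|e|-1>\kappa+l|e|$. So the middle map is bijective in degree $s(\kappa+l|e|)$, and the remaining assertions follow.
\end{proof}

\begin{proposition}\label{prop:determined}
Let $\FF_1,\FF_2$ be $\IP^{n_i}[k_i]$-functors to $\cT$ which satisfy \textup{(S)}, with $k_1,k_2$ of the same sign. Then $\PP_1\cong\PP_2$ if and only if $\cC_1=\cC_2$.
\end{proposition}

\begin{proof}
The twist determines the subcategory by Lemma \ref{lem:basic}. Conversely, let $\cC_1=\cC_2$. In this proof we allow $i=j$.

By (P2) and (S), the space $\Hom^*(\FF_i,\FF_i)\cong\Hom^*(\id,\RR_i\FF_i)$ has $v=0$. We apply Lemma \ref{lem:rigid} with $\FF=\FF_j$ and $\ZZ=\FF_i$, and obtain
\begin{equation}\label{eq:vanishing}
v\bigl(\Hom^*(\FF_i,\FF_j\RR_j\FF_i)\bigr)=0,\qquad v\bigl(\Hom^*(\FF_i,\PP_j\FF_i)\bigr)=|e_j| .
\end{equation}
By (P1), the first space is $\End^*(\RR_j\FF_i)[-d_j]$. Hence $v(\End^*(\RR_j\FF_i))=-|d_j|$. The functors $\RR_2\FF_1$ and $\RR_1\FF_2$ are adjoint up to shift, so their graded endomorphism spaces are isomorphic. Therefore $d_1=d_2$.

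Since $|k_i|\le|d_i|=|d_j|$, it follows from \eqref{eq:numbers} that $sq<|e_j|$ for
\[
q\in\{0,\ -1,\ k_i-1,\ k_i-2\}.
\]
For these $q$, the space $\Hom^q(\FF_i\RR_i,\PP_j)\cong\Hom^q(\FF_i,\PP_j\FF_i)$ vanishes by \eqref{eq:vanishing}. By the first triangle of (P3), we get $\Hom^q(\KK_i,\PP_j)=0$ for $q=0,-1$. By the second triangle, the map
\[
-\circ u_i\colon\Hom(\PP_i,\PP_j)\to\Hom(\id,\PP_j)
\]
is bijective. So for all $i,j$ there is a unique $\varphi_{ji}\colon\PP_i\to\PP_j$ with $\varphi_{ji}\circ u_i=u_j$. By uniqueness, $\varphi_{12}$ and $\varphi_{21}$ are mutually inverse.
\end{proof}

For statements of the following kind about spherical objects, compare \cite[\S3]{Kikuta}.

\begin{corollary}\label{cor:centraliser}
Let $\FF$ be a $\IP^n[k]$-functor which satisfies \textup{(S)}. An autoequivalence $\Phi$ of $\cT$ commutes with $\PP$ if and only if $\Phi(\cC)=\cC$.
\end{corollary}

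\begin{proof}
The functor $\Phi\FF$ is a $\IP^n[k]$-functor with twist $\Phi\PP\Phi^{-1}$ and subcategory $\Phi(\cC)$. Apply Proposition \ref{prop:determined} to $\FF$ and $\Phi\FF$.
\end{proof}

The next result contains Theorem \ref{A}.

\begin{theorem}\label{thm:main}
Let $\FF_1,\FF_2$ be $\IP^{n_i}[k_i]$-functors to $\cT$ which satisfy \textup{(S)}, where $k_1,k_2\notin\{0,1\}$ have the same sign.
\begin{enumerate}[label=(\roman*)]
\item If $\cC_1=\cC_2$, then $\PP_1\cong\PP_2$ and $\langle\PP_1,\PP_2\rangle\cong\IZ$.
\item If $\cC_1\neq\cC_2$ and $\FF_1\RR_1(\cC_2)\subset\cC_2$, then $\langle\PP_1,\PP_2\rangle\cong\IZ^2$.
\item If $\FF_1\RR_1(\cC_2)\not\subset\cC_2$, then $\langle\PP_1,\PP_2\rangle\cong\IZ*\IZ$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Proposition \ref{prop:determined} and Lemma \ref{lem:basic}. Part (iii) is Theorem \ref{thm:free}.

For (ii), let $E\in\cC_2$. Every $\FF_1\RR_1\PP_1^lE$ is a shift of $\FF_1\RR_1E\in\cC_2$. By (P3), it follows that $\PP_1^{\pm1}E\in\cC_2$. So $\PP_1(\cC_2)=\cC_2$, and the twists commute by Corollary \ref{cor:centraliser}.

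Suppose that $\PP_1^a\cong\PP_2^b$ with $(a,b)\neq(0,0)$. Both twists have infinite order, so $ab\neq0$. For $E\in\cC_1$ and $l\gg0$, Lemma \ref{lem:basic} gives
\[
\Hom(E,\PP_2^{b^2l}E)\cong\Hom(E,\PP_1^{abl}E)=0 ,
\]
and hence $E\in\cC_2$. By symmetry $\cC_1=\cC_2$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:objects}
Let $P$ be a $\IP^n[k]$-object, and let $\FF$ be a $\IP^{n'}[k']$-functor which satisfies \textup{(S)}, where $k,k'\notin\{0,1\}$ have the same sign. The two twists commute if $\RR P=0$ or if $P$ is a direct summand of $\FF\RR P$. Otherwise they generate $\IZ*\IZ$.

In particular, for $k\neq0,1$, the twists along two non-orthogonal $\IP^n[k]$-objects which are not isomorphic up to shift generate $\IZ*\IZ$.
\end{corollary}

\begin{proof}
Take $\FF_1=P\otimes-$ and $\FF_2=\FF$. Then $\FF_1\RR_1E=P\otimes\Hom^*(P,E)$. This lies in $\cC$ for all $E\in\cC$ if and only if $\Hom^*(P,\cC)=0$ or $P\in\cC$. The first condition means $\RR P=0$, by (P1). If $P\in\cC$, then Lemma \ref{lem:rigid} applies to $\ZZ=\FF_1$, with $\kappa=v(\End^*(P))=0$. So $\id_P$ factors through $\FF\RR P$. Conversely, every summand of $\FF\RR P$ lies in $\cC$. The first assertion now follows from Theorem \ref{thm:main}.

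Let $\FF=P'\otimes-$ for a $\IP$-object $P'$, and suppose that $P\in\cC$. Then $\id_P$ factors through a finite sum of shifts of $P'$, so some composition $P\to P'[q]\to P$ is non-zero. Both objects have only scalar endomorphisms of degree $0$. Hence $P\cong P'[q]$.
\end{proof}

\section{Twists on hyperk\"ahler varieties, and a counterexample}\label{sec:examples}

In this section $\kk=\mathbb C$, and all varieties are smooth and projective.

\begin{lemma}\label{lem:K}
Let $\FF\colon\cD(Y)\to\cT$ be a $\IP^n[k]$-functor with $k\ge2$. Then the class of every object of $\cC$ lies in $\FF(K_0(Y))\subset K_0(\cT)$.
\end{lemma}

\begin{proof}
For sheaves $a,b$ and $q\le1$, the map $\Hom^q(a,b)\to\Hom^q(\FF a,\FF b)$ is bijective by (P2). So $\FF(\operatorname{Coh}Y)$ is an admissible abelian subcategory which is closed under extensions. Such a subcategory is the heart of a bounded t-structure on its triangulated hull \cite[1.3.13--1.3.14]{BBD}. A triangulated category with a bounded t-structure is Karoubi complete \cite{LC}. Hence the triangulated hull is already $\cC$.
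\end{proof}

Let $N(X)$ be the numerical Grothendieck group of a variety $X$, with rational coefficients. If $\FF\colon\cD(Y)\to\cD(X)$ is a $\IP^n[k]$-functor with $k$ even, then $\RR\FF$ acts on $K_0(Y)$ as multiplication by $n+1$. So $\pi=\frac1{n+1}\FF\RR$ is a projector of $N(X)$ onto the image of $\FF$. The twist acts trivially on $N(X)$, but the projectors can still detect freeness.

\begin{corollary}\label{cor:numerical}
Let $\FF_i\colon\cD(Y_i)\to\cD(X)$ be $\IP^{n_i}[k_i]$-functors with $k_i\ge2$ even. If $\pi_1\pi_2\neq\pi_2\pi_1$, then $\langle\PP_1,\PP_2\rangle\cong\IZ*\IZ$.
\end{corollary}

\begin{proof}
Otherwise $\FF_1\RR_1(\cC_2)\subset\cC_2$, so $\pi_1\pi_2=\pi_2\pi_1\pi_2$ by Lemma \ref{lem:K}. By (P1), we have $\chi(\pi_ia,b)=\chi(a,\pi_ib)$. Taking adjoints with respect to $\chi$ gives $\pi_2\pi_1=\pi_2\pi_1\pi_2$, a contradiction.
\end{proof}

\begin{example}
Let $X$ be the Hilbert scheme of $m\ge2$ points on a K3 surface $S$. The universal ideal sheaf defines a $\IP^{m-1}[2]$-functor $\FF\colon\cD(S)\to\cD(X)$ by \cite{Add}. By Lemma \ref{lem:K}, the number $\chi(E,E)$ is divisible by $m$ for every $E\in\cC$. A $\IP^m[2]$-object $P$ has $\chi(P,P)=m+1$, so $P\notin\cC$. By Corollary \ref{cor:objects}, Addington's twist and the twist along $P$ generate $\IZ*\IZ$ if and only if $\RR P\neq0$.

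This applies to every line bundle $P$ with a non-zero section. Indeed, for $p\in S$ the natural map $\FF\cO_p\to\cO_X$ is generically an isomorphism. So its composition with the section is non-zero.
\end{example}

\begin{example}
Keep $X$ and $\FF$, and let $\cL$ be an ample line bundle on $X$. We claim that the twists along $\FF$ and $\cL^t\otimes\FF$ generate $\IZ*\IZ$ for all but finitely many $t\in\IZ$.

Write the action of $\cL$ on $N(X)$ as $\exp(\ell)$ with $\ell$ nilpotent. The commutator of $\pi$ and $\exp(t\ell)\,\pi\exp(-t\ell)$ is a polynomial in $t$ with linear coefficient $2\pi\ell\pi-\pi\ell-\ell\pi$. By Corollary \ref{cor:numerical}, it suffices to show that this coefficient is non-zero. If it vanishes, then $\ell\pi=\pi\ell\pi$, so $\ell$ preserves the image of $\pi$. This image contains the class of $\FF\cO_p$, which has rank one. Applying $\ell^{2m}$, we see that it contains the class of a point $\xi\in X$. Then
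\[
\chi(\RR\cO_\xi,\RR\cO_\xi)=m\,\chi(\pi\cO_\xi,\cO_\xi)=m\,\chi(\cO_\xi,\cO_\xi)=0 .
\]
But $\RR\cO_\xi$ is a shift of the derived dual of the ideal sheaf of $\xi\subset S$. So the left-hand side equals $2-2m\neq0$.
\end{example}

\begin{example}
For $i=1,2$, let $f_i\colon Z_i\hookrightarrow X$ be a subvariety which is the projectivisation $\rho_i\colon Z_i\to Y_i$ of a vector bundle of rank $n_i+1\ge2$, with normal bundle $\Omega_{Z_i/Y_i}$. Then $\FF_i=f_{i*}\rho_i^*$ is a $\IP^{n_i}[2]$-functor, and its twist is the monodromy of the Mukai flop along $Z_i$; see \cite{ADM} and \cite[\S7]{ALP}. Condition (P1) follows from Grothendieck duality.

Suppose that a fibre $\Pi$ of $\rho_1$ meets $Z_2$ in a finite non-empty set. Then $\langle\PP_1,\PP_2\rangle\cong\IZ*\IZ$. To see this, choose $x\in\Pi\setminus Z_2$, so that $\Hom^*(\cC_2,\cO_x)=0$. The support of $\FF_1\RR_1\cO_x$ is $\Pi$. Hence $f_2^!\FF_1\RR_1\cO_x$ has finite non-empty support, and its pushforward $\RR_2\FF_1\RR_1\cO_x$ is non-zero. By adjunction, $\Hom^*(\FF_1\RR_1\FF_2G_2,\cO_x)\neq0$ for a generator $G_2$ of $\cD(Y_2)$. So $\FF_1\RR_1\FF_2G_2\notin\cC_2$.
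\end{example}

Finally, we show that Theorem \ref{A} fails for arbitrary $\IP$-cotwists, already when one of them is a shift composed with an involution.

\begin{example}\label{ex:counter}
Let $B$ be the path algebra of the quiver $1\rightleftarrows2$, with both arrows in degree $2$, modulo all paths of length $5$. Put $\cT=\cD^c(B)$. The sum of the coefficients of the two paths of length $4$ is a non-degenerate trace on $B$. Hence the indecomposable projective modules $P_1,P_2$ are $\IP^2[4]$-objects. They are not isomorphic up to shift, as $\Hom^*(P_1,P_2)$ has dimension $2$. By the proof of Corollary \ref{cor:objects}, the thick subcategory $\cC_1$ generated by $P_1$ does not contain $P_2$. Let $\PP_1$ be the twist along $P_1$.

Let $\FF\colon\cD^c(\kk\times\kk)\to\cT$ be induction, and let $\HH$ be the exchange of the two factors followed by $[-2]$. Then $\RR\FF=\id\oplus\HH\oplus\dots\oplus\HH^4$, with the multiplication of a truncated tensor algebra, and $\RR\cong\HH^4\LL$. Moreover, $\Hom^{-1}(\id,\HH^l)=0$ for all $l$. By the criterion of \cite{ALP}, these facts make $\FF$ a split $\IP^4$-functor.

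By \eqref{eq:PF}, its twist $\PP$ sends $P_1$ to $P_2[-8]$ and $P_2$ to $P_1[-8]$. So $\PP^2$ preserves $\cC_1$, but $\PP$ does not. By Corollary \ref{cor:centraliser}, the group $\langle\PP,\PP_1\rangle$ is non-abelian and contains the non-trivial central element $\PP^2$. Hence it is not free.
\end{example}

\section{Open questions}

Like \cite[Thm.~B]{HK}, our results exclude $k=0,1$. For these values, one of the first two inequalities in \eqref{eq:numbers} fails. We also do not treat $k_1,k_2$ of opposite signs.

\begin{question}
Do the twists commute or generate a free group in these cases too? Can condition (S) be removed from Theorem \ref{thm:main}?
\end{question}

For spherical functors, Theorem \ref{A} describes the squares of the twists. The twists themselves can satisfy braid relations, so the following would be the analogue of Volkov's classification \cite{Volkov}.

\begin{question}
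Consider two spherical functors which are defined on smooth projective varieties and are $\IP^1[k]$-functors with $k\ge2$. Is it true that their spherical twists either satisfy a braid relation of some finite length or generate a free group?
\end{question}

Our valuation $\nu$ is built from the alternating compositions of one pair of functors. We do not know a substitute for three or more $\IP$-functors.

\end{document}
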